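\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\udim}{\overline{\dim}}
\newcommand{\ldim}{\underline{\dim}}
\newcommand{\uh}{\overline h}
\newcommand{\lh}{\underline h}
\DeclareMathOperator{\diam}{diam}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{Attainable forms of intermediate dimensions of self-affine sets}
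\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that self-affine sets can imitate the Hausdorff, box and intermediate dimensions of arbitrary sets. For every bounded $F\subset\R^d$ there are self-affine sets whose lower and upper intermediate dimensions converge, uniformly on $[0,1]$, to those of $F$ plus $3\lceil\sqrt d\rceil$. This characterizes, up to an additive constant, the uniform limits of intermediate dimensions of self-affine sets. Our sets are strongly separated and generated by diagonal matrices, and the prescribed behaviour is stored in the digits of finitely many translation parameters.
\end{abstract}
\maketitle

\section{Introduction}

A self-affine set is specified by finitely many real numbers, and one expects this to leave a trace on its dimensions. Often it does. The Hausdorff and box dimensions coincide for every self-similar set \cite{Fal89}, for self-affine sets with small norms and typical translations \cite{Fal88}, and for separated, strongly irreducible planar systems \cite{BHR}. They usually differ for the carpets of Bedford and McMullen \cite{Bed,McM}, but there both are given by explicit formulas.

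The space between these two dimensions is described by the \emph{intermediate dimensions} $\dim_\theta F$, $\theta\in[0,1]$, of Falconer, Fraser and Kempton \cite{FFK}. These are defined using covers with diameters between $\delta^{1/\theta}$ and $\delta$, so that $\theta=0$ gives the Hausdorff dimension and $\theta=1$ the box dimension. For Bedford--McMullen carpets they are continuous at $0$ \cite{FFK}, which has consequences for projections \cite{BFF}, and they were computed exactly in \cite{BK}. For general subsets of $\R^d$, Banaji and Rutar \cite{BR} found all of the possible forms. The only restrictions are monotonicity, continuity away from $0$, and one differential inequality. Their examples are Moran sets, which involve a free choice at each of infinitely many stages. It is natural to ask how much of this freedom remains for self-affine sets.

Several results show that some of it does. Das and Simmons \cite{DS} found a self-affine sponge whose Hausdorff dimension is not approached by invariant measures. The box dimension can fail to exist for sub-self-affine sets \cite{Jur}, for infinitely generated self-conformal sets \cite{BR24}, and for attractors of bi-Lipschitz systems \cite{BBFLX}. Very recently Banaji \cite{Ban26} constructed a self-affine set in $\R^3$ with distinct Hausdorff, lower box and upper box dimensions, disproving a long-standing conjecture, and asked which triples of values can occur.

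Our main result is that essentially all of the freedom remains. We write $\ldim_\theta$ and $\udim_\theta$ for the lower and upper intermediate dimensions, and $D^+$ for the upper right Dini derivative.

\begin{itheorem}\label{t:A}
For a function $h\colon[0,1]\to\R$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item There are $b\in\R$ and self-affine sets $X_1,X_2,\ldots$ such that $\ldim_\theta X_n$ and $\udim_\theta X_n$ both converge to $h(\theta)+b$, uniformly for $\theta\in[0,1]$.
\item The function $h$ is non-decreasing, it is continuous on $(0,1]$, and $\theta D^+h(\theta)$ is bounded on $(0,1)$.
\end{enumerate}
\end{itheorem}

Condition (ii) is forced even if the $X_n$ are arbitrary bounded sets, so in this sense self-affinity imposes no restriction at all. The more precise results below give the constant explicitly and prescribe the lower and upper dimensions separately. They have the following consequences, for every $\epsilon>0$.
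\begin{enumerate}[label=(\roman*)]
\item Given $0\le x\le y\le z\le1$, some self-affine set has Hausdorff, lower box and upper box dimensions within $\epsilon$ of $3+x$, $3+y$ and $3+z$.
\item Some self-affine set $X$ has $\dim_{\mathrm H}X\le3+\epsilon$ and $\ldim_\theta X\ge4-\epsilon$ for all $\theta>0$. In particular, continuity at $0$ can fail.
\item The covering numbers of a self-affine set can follow those of any bounded $F\subset\R$ at \emph{all} small scales $\delta$, in the sense that
\[
\delta^{-3+\epsilon}N_\delta(F)\le N_\delta(X)\le\delta^{-3-\epsilon}N_\delta(F).
\]
\item The additive constant can be exchanged for a multiplicative one. Hence a closed, scale-invariant relation among the lower and upper intermediate dimensions which holds for all self-affine sets holds for all bounded sets.
\end{enumerate}

These are approximation results, and the ambient dimension of our sets grows as the error decreases. We do not determine the forms attained exactly in a fixed Euclidean space, which is the setting of \cite[Open Problem~1.6]{Ban26}.

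\subsection{Notation}
Euclidean spaces carry the maximum norm, and $N_\delta(F)$ is the least number of sets of diameter at most $\delta$ which cover $F$. We put $x^+=\max\{x,0\}$.

A \emph{self-affine set} is the attractor $X$ of a finite family of invertible affine contractions of a Euclidean space. It is \emph{diagonal} if the linear parts are diagonal matrices, and \emph{strongly separated} if the images of $X$ under the maps are pairwise disjoint.

\subsection{Statement and summary of main results}
It is convenient to index the scale $\delta$ by $\log(1/\delta)$.

\begin{definition}
A \emph{range} is an interval $I=[u,v]$ with $0<u\le v<\infty$, or $I=[u,\infty)$, in which case we put $v=\infty$. For a non-empty bounded set $F$ and $s>0$, let
\[
\cC^s_I(F)=\inf\Bigl\{\sum_n(\diam U_n)^s: F\subset\bigcup_nU_n,\ e^{-v}\le\diam U_n\le e^{-u}\Bigr\}.
\]
Write $I_\theta(u)=[u,u/\theta]$ for $\theta\in(0,1]$, and $I_0(u)=[u,\infty)$. Then
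\begin{align*}
\udim_\theta F&=\inf\bigl\{s>0:\limsup_{u\to\infty}\cC^s_{I_\theta(u)}(F)=0\bigr\},\\
\ldim_\theta F&=\inf\bigl\{s>0:\liminf_{u\to\infty}\cC^s_{I_\theta(u)}(F)=0\bigr\}.
\end{align*}
\end{definition}

\begin{definition}
For $d\in\N$, let $\cH(d)$ consist of the non-decreasing functions $h\colon[0,1]\to[0,d]$ which are continuous on $(0,1]$ and satisfy
\begin{equation}\label{e:BR}
D^+h(\theta)\le\frac{h(\theta)(d-h(\theta))}{d\theta}\qquad(0<\theta<1).
\end{equation}
A pair $\lh,\uh\in\cH(d)$ is \emph{$d$-admissible} if $\lh\le\uh$ and $\lh(0)=\uh(0)$.
\end{definition}

By \cite[Theorem~B]{BR}, the $d$-admissible pairs are exactly the pairs of lower and upper intermediate dimensions of non-empty bounded subsets of $\R^d$. We approximate all of them.

\begin{itheorem}\label{t:B}
Let $(\lh,\uh)$ be $d$-admissible, let $m=\lceil\sqrt d\rceil$, and let $\epsilon>0$. There is a diagonal, strongly separated self-affine set $X$ such that, for all $\theta\in[0,1]$,
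\[
|\ldim_\theta X-3m-\lh(\theta)|\le\epsilon\qquad\text{and}\qquad|\udim_\theta X-3m-\uh(\theta)|\le\epsilon.
\]
\end{itheorem}

This follows from a statement about all ranges at once. Let $\cG(d)$ be the set of non-decreasing $d$-Lipschitz functions $g\colon[0,\infty)\to[0,\infty)$ with $g(0)=0$. Given $g_1,\ldots,g_p\in\cG(d)$ and a range $I$, put
\begin{equation}\label{e:sigma}
\sigma(I)=\max_{1\le i\le p}\ \inf_{t\in I}\frac{g_i(t)}{t}.
\end{equation}
The quantity $\sigma(I)$ governs covers of a finite union of homogeneous Moran sets, the $i$th of which has about $e^{g_i(t)}$ pieces at scale $e^{-t}$; see \cite[\S2.3 and \S3.3]{BR}.

\begin{itheorem}\label{t:C}
Let $m,p\in\N$, $\epsilon\in(0,1)$ and $g_1,\ldots,g_p\in\cG(m^2)$. There are a diagonal, strongly separated self-affine set $X$ and $u_0>0$ such that every range $I\subset[u_0,\infty)$ satisfies
\[
\cC_I^{3m+\sigma(I)+\epsilon}(X)\le1\le\cC_I^{3m+\sigma(I)-\epsilon}(X).
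\]
The ambient space, the number of maps and their linear parts depend only on $m$, $p$ and $\epsilon$.
\end{itheorem}

Thus a single finite-dimensional family of systems, in which only the translations vary, imitates every homogeneous Moran set in $\R^{m^2}$.

We now describe the proof. Our translations have the form $\sum_r\xi_r\tau_r$, where the $\xi_r$ are digits in a large base $L$ and the $\tau_r$ have lacunary expansions. Translations $\xi_0+\xi_1\tau$, with $\tau$ a Liouville number, are also the basis of the example in \cite{Ban26}. We use them to delay information by a prescribed amount. The $n$th letter of a coding carries $m^2+3m$ digits. Along suitable codings, $3m$ of these can be read at about scale $L^{-n}$. The other $m^2$ are concealed until about scale $L^{-\phi(n)}$, where $\phi$ is a function of our choice which is stored in the $\tau_r$. The suitable codings run cyclically through several types of letter, in blocks of geometrically increasing length. In this respect they resemble the exponentially periodic measures of \cite{DS}.

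The main difficulty is the upper bound, since the attractor contains all codings, and concealed digits can be exposed early by spacing out the letters which carry them. We design the linear parts so that this never gains anything. Of any two types of letter, one strongly contracts the coordinates used by the other, and this forces the relevant letters into disjoint blocks. The rates of contraction are so different that strong contraction can expose the concealed digits of a letter in only one coordinate. Doing so gains $m$ digits, and loses $m$ digits elsewhere.

The upper bound is Proposition~\ref{p:cover}, and the matching lower bound is Proposition~\ref{p:measure}. We combine them in \S\ref{ss:C} to obtain Theorem~\ref{t:C}, and deduce Theorems~\ref{t:A} and~\ref{t:B} in \S\ref{ss:AB}.

\section{A family of self-affine sets and general bounds}

\subsection{Some elementary results on digit expansions}
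The first lemma says that carrying has little effect on a sum supported on a few intervals.

\begin{lemma}\label{l:carry}
Let $L\ge2$ and $C\ge1$ be integers, and let $S\subset\N$ be a union of at most $r$ finite intervals. The sums $\sum_{q\in S}c_qL^{-q}$, with $c_q\in\{0,\ldots,C\}$, take at most $C^rL^{\#S}$ values.
\end{lemma}
\begin{proof}
We may assume that the intervals are disjoint. If one of them has $y$ elements, the largest being $q_1$, then $L^{q_1}$ times the sum over this interval is an integer in $[0,C(L^y-1)]$. It therefore takes at most $CL^y$ values.
\end{proof}

\begin{lemma}\label{l:translates}
Let $P=\{x,\ldots,x+y-1\}\subset\N$, let $m,\ell,t\in\N$, let $D\ge0$ be an integer, and put $z=(t-x-D)^+$. Then
\[
P\cup(P+\ell)\cup\bigcup_{r=2}^{m+1}(P+D+r\ell)
\]
has at most $2y+m\min\{y,\ell,z\}$ elements in $[1,t]$.
\end{lemma}
\begin{proof}
The first two sets have $y+\min\{y,\ell\}$ elements in total. The set with $r=2$ has at most $\min\{y,z\}$ elements in $[1,t]$. Each of the other $m-1$ sets is a translate by $\ell$ of the one before, so adds at most $\min\{y,\ell,z\}$ elements in $[1,t]$. Finally, $\min\{y,\ell\}+\min\{y,z\}\le y+\min\{y,\ell,z\}$.
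\end{proof}

\subsection{The iterated function system}\label{ss:IFS}
Fix the data of Theorem~\ref{t:C}. Choose $\eta>0$ with $1/\eta\in\N$ and $40m^3\eta\le\epsilon$. Next choose integers $R\ge2$ and $Q\ge1$ such that, with $A=2Q+1$,
\begin{equation}\label{e:params}
(1+\eta)^Q\ge R^{m+1}\eta^{-2}\qquad\text{and}\qquad pA\le\eta R.
\end{equation}
This is possible because the least $Q$ satisfying the first inequality grows logarithmically in $R$. Finally choose an integer $L\ge6(m+2)$ with $L^\eta\ge pA$. None of these choices depends on the functions $g_i$.

From now until the end of \S\ref{ss:C}, the parameter $t$ refers to the scale $L^{-t}$. Accordingly we replace $g_i(t)$ by $g_i(t\log L)/\log L$, which again belongs to $\cG(m^2)$.

\step{Types.}
The set of \emph{types} is $\cA=\{1,\ldots,p\}\times\Z/A\Z$, so that $\#\cA\le\min\{\eta R,L^\eta\}$. We write $[k]$ for the class of $k$ modulo $A$, and call $i$ the \emph{colour} of the type $(i,[k])$. The type $(i',[k'])$ \emph{suppresses} $(i,[k])$ if
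\[
i'\ne i,\qquad\text{or}\qquad i'=i\ \text{ and }\ [k'-k]\in\{[1],\ldots,[Q]\}.
\]
No type suppresses itself. Of any two distinct types at least one suppresses the other, and types of different colours suppress each other.

\step{Delays.}
Put $n_0=1/\eta$, $\ell_k=\lceil\eta n_k\rceil$ and $n_{k+1}=n_k+\ell_k$ for $k\ge0$. Then
\begin{equation}\label{e:blocks}
1\le\eta n_k\le\ell_k\le2\eta n_k.
\end{equation}
For each colour $i$ let $\psi_i(t)=\eta t+(1-\eta)g_i(t)/m^2$. The difference quotients of $\psi_i$ lie in $[\eta,1]$, and
\begin{equation}\label{e:psi}
g_i(t)\le m^2\psi_i(t)\le g_i(t)+m^2\eta t.
\end{equation}
Its inverse $\phi_i$ satisfies $x\le\phi_i(x)\le x/\eta$, and $\phi_i(x)-x$ is non-decreasing. Define $D_{i,k}=\lceil\phi_i(n_k)\rceil-n_k$ and
\[
e_{i,k,0}=0,\qquad e_{i,k,1}=\ell_k,\qquad e_{i,k,r}=D_{i,k}+r\ell_k\quad(2\le r\le m+1).
\]
Since $0\le D_{i,k}\le n_k/\eta-n_k$ and $(m+1)\ell_k\le n_k$, for $1\le r\le m+1$ we have
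\begin{equation}\label{e:offsets}
\eta n_k\le e_{i,k,r}\le n_k/\eta\qquad\text{and}\qquad e_{i,k,r}\ge e_{i,k,r-1}+\ell_k.
\end{equation}
For a type $a=(i,[k])$, set $\tau_{a,0}=1$ and
\[
\tau_{a,r}=\sum_{k'\ge0,\ [k']=[k]}L^{-e_{i,k',r}}\qquad(1\le r\le m+1).
\]
By \eqref{e:params} and \eqref{e:offsets}, the exponents in this series are strictly increasing. In particular $0<\tau_{a,r}\le1$.

\step{Maps.}
Let
\[
E=\bigl(\{1,\ldots,m\}\times\{0,\ldots,m+1\}\bigr)\cup\bigl(\{m+1,\ldots,2m\}\times\{0\}\bigr),
\]
so that $\#E=m^2+3m$. A \emph{letter} is a pair $(a,\xi)$ with $a\in\cA$ and $\xi=(\xi_{j,r})\in\{0,\ldots,L-1\}^E$. The ambient space has a coordinate $(a',j)$ for each $a'\in\cA$ and $1\le j\le2m$, and one extra coordinate. Put $R_j=R^{\min\{j,m+1\}}$. The map associated with $(a,\xi)$ acts on the coordinate $(a',j)$ by
\[
x\mapsto
\begin{cases}
L^{-1}\bigl(x+\sum_{r:(j,r)\in E}\xi_{j,r}\tau_{a,r}\bigr)&\text{if }a'=a,\\
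L^{-1-R_j}x&\text{if $a$ suppresses $a'$},\\
L^{-1}x&\text{otherwise}.
\end{cases}
\]
The extra coordinate is the usual device for obtaining separation, as in \cite{Ban26}. Number the letters $0,\ldots,M-1$, and let letter number $\iota$ act on it by $x\mapsto M^{-1/\eta}x+\iota/M$. These maps send $[0,1]$ to disjoint subintervals of $[0,1]$, and their attractor can be covered by $M\delta^{-\eta}$ intervals of length $\delta$ for each $\delta\le1$.

Let $X$ be the attractor of the resulting system. It is diagonal and strongly separated, and the $g_i$ enter only through the numbers $\tau_{a,r}$.

Given a sequence of letters $(a_n,\xi_n)_{n\ge1}$, define
\[
K_a(n)=\#\{n'<n:a_{n'}\text{ suppresses }a\},\qquad\chi_{a,j}(n)=n+R_jK_a(n).
\]
The point of $X$ coded by this sequence has coordinates
\begin{equation}\label{e:coding}
x^{(a,j)}=\sum_{n:\,a_n=a}L^{-\chi_{a,j}(n)}\sum_{r:(j,r)\in E}\xi_{n,j,r}\,\tau_{a,r}.
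\end{equation}
Since $\chi_{a,j}$ is strictly increasing, for each integer $t$ we have
\begin{equation}\label{e:tail}
\text{the terms of \eqref{e:coding} with $\chi_{a,j}(n)>t$ sum to at most $(m+2)L^{-t}$.}
\end{equation}

\subsection{Bounding the covering numbers}
For $w\in\cA^t$, let $X_w$ be the set of points with a coding whose first $t$ types are given by $w$. Put $g_0=0$.

\begin{proposition}\label{p:cover}
One can assign to each non-empty word $w$ over $\cA$ a number $i(w)\in\{0,\ldots,p\}$ so that the following hold.
\begin{enumerate}[label=(\roman*)]
\item If $w'$ extends $w$ by one symbol and both $i(w)$ and $i(w')$ are non-zero, then $i(w)=i(w')$.
\item For all sufficiently large $t\in\N$ and all $w\in\cA^t$,
\[
\log_LN_{L^{-t}}(X_w)\le3mt+g_{i(w)}(t)+13m^2\eta t.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $w=(a_1,\ldots,a_t)$ and put $\nu=t/R$. Implicit constants below may depend on the system, but not on $t$ or $w$.

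\step{Part 1. Dividing the word into blocks.}
Call an index $n\le t$ \emph{live} if $K_{a_n}(n)\le\nu$. A live index $n$ is \emph{main} if more than $\nu$ earlier indices have type $a_n$, and \emph{early} otherwise. There are at most $\#\cA(\nu+1)\le\eta t+\#\cA$ early indices.

Let $J_a$ be the smallest interval of integers containing the main indices of type $a$; it may be empty. Every $n\in J_a$ satisfies $K_a(n)\le\nu$ and is preceded by more than $\nu$ indices of type $a$. Suppose that $a'$ suppresses $a$, and let $n\in J_a$ and $n'\in J_{a'}$. Then $K_a(n')>\nu\ge K_a(n)$, so $n<n'$. In other words,
\begin{equation}\label{e:order}
\text{if $a'$ suppresses $a$, then $J_a$ lies strictly to the left of $J_{a'}$.}
\end{equation}
Consequently the $J_a$ are disjoint subsets of $[1,t]$, and all types with $J_a\ne\varnothing$ have the same colour. Let $i(w)$ be this colour, or $0$ if there are no main indices.

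To prove (i), suppose that $n$ is main for $w$ with type $a$, that $n'$ is main for $w'$ with type $a'$, and that $a$ and $a'$ have different colours. If $n<n'$, then $K_{a'}(n')\ge\lfloor\nu\rfloor+2>(t+1)/R$, so $n'$ is not live for $w'$. If $n'<n$, then $K_a(n)>(t+1)/R$, so $n$ is not live for $w$. Both cases are impossible.

Now write $i=i(w)$. For $1\le j\le m+1$, let $J_{a,j}$ consist of those $n\in J_a$ for which $j$ is the largest element of $\{1,\ldots,m+1\}$ with $K_a(n)\le t/R^j$. As $K_a$ is non-decreasing, the sets $J_{a,m+1},\ldots,J_{a,1}$ are intervals which partition $J_a$ from left to right.

\step{Part 2. Counting in one coordinate.}
Call $k\ge0$ \emph{current} if $\eta\nu\le n_k\le t/\eta$. By \eqref{e:offsets}, if $k$ is not current then the numbers $e_{i,k,1},\ldots,e_{i,k,m+1}$ are all less than $\nu$ or all greater than $t$. By \eqref{e:params}, two current values differ by at most $Q$. Thus each class modulo $A$ contains at most one current value, and
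\begin{equation}\label{e:current}
\text{if $k<k'$ are current, then $(i,[k'])$ suppresses $(i,[k])$.}
\end{equation}
If $J_a\ne\varnothing$ and $a=(i,[k])$ with $k$ current, put
\[
\omega_a=\min\bigl\{\#J_a,\ \ell_k,\ (t-\min J_a-D_{i,k})^+\bigr\}.
\]
For all other types put $\omega_a=0$.

Fix the digits at the early indices. This can be done in at most $L^{(m^2+3m)(\eta t+\#\cA)}$ ways. We count the remaining possibilities for each coordinate $(a,j)$ at scale $L^{-t}$. If an index of type $a$ exceeds $t$, or is not live, or lies in $J_{a,j'}$ with $j'<\min\{j,m+1\}$, then $\chi_{a,j}>t$ at that index. By \eqref{e:tail}, such indices contribute $O(L^{-t})$ in total.

If $j>m$, only the indices in $J_{a,m+1}$ remain, and each has one digit in this coordinate. So $x^{(a,j)}$ is confined to $O(L^{\#J_{a,m+1}})$ intervals of length $L^{-t}$.

Suppose that $j\le m$. The indices in $J_{a,j}$ have $m+2$ digits each in this coordinate, giving at most $L^{(m+2)\#J_{a,j}}$ possibilities. It remains to treat the indices of type $a$ in $\bigcup_{j'>j}J_{a,j'}$, which is an initial segment of $J_a$. We may assume that it is non-empty. These indices satisfy $n\le\chi_{a,j}(n)\le n+\nu$. Hence the numbers $\chi_{a,j}(n)$ lie in an interval $P$ which starts at $\min J_a$ and has
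\[
y=\sum_{j'>j}\#J_{a,j'}+\lfloor\nu\rfloor
\]
elements. Expanding the $\tau_{a,r}$, we can write the contribution of these indices to \eqref{e:coding} as $\sum_qc_qL^{-q}$, with integers $0\le c_q\le(m+2)Lt$. The terms with $q>t$ sum to $O(tL^{-t})$. The non-zero terms with $q\le t$ have $q$ in the set $S$ of integers in
\[
[1,t]\cap\Bigl((P+[0,\nu])\cup\bigcup_{r=1}^{m+1}(P+e_{i,k,r})\Bigr).
\]
Here $k$ is the current value with $a=(i,[k])$, and the last union is omitted if there is no such value. By Lemma~\ref{l:translates} and the inequality $y\le\#J_a+\nu$,
\[
\#S\le\nu+2y+m(\omega_a+\nu)\le2\sum_{j'>j}\#J_{a,j'}+m\omega_a+(m+3)\nu.
\]
Lemma~\ref{l:carry} now shows that $x^{(a,j)}$ is confined to $O(t^{m+3}L^{V_{a,j}})$ intervals of length $L^{-t}$, where
\[
V_{a,j}=(m+2)\#J_{a,j}+2\sum_{j'>j}\#J_{a,j'}+m\omega_a+(m+3)\nu.
\]

\step{Part 3. Summing over the coordinates.}
Add the exponents obtained for the $2m$ coordinates of type $a$. For $j\le m$, the coefficient of $\#J_{a,j}$ in this sum is $(m+2)+2(j-1)\le3m$. The coefficient of $\#J_{a,m+1}$ is $2m+m=3m$. The sum is therefore at most
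\[
3m\,\#J_a+m^2\omega_a+(m^2+3m)\nu.
\]
Recall that $\sum_a\#J_a\le t$ and $\#\cA\,\nu\le\eta t$. Including the early digits and the extra coordinate, we obtain
\begin{equation}\label{e:total}
\log_LN_{L^{-t}}(X_w)\le3mt+m^2\sum_a\omega_a+(2m^2+6m+1)\eta t+O(\log t).
\end{equation}

\step{Part 4. The concealed digits cannot appear early.}
If every $\omega_a$ vanishes, then (ii) follows from \eqref{e:total}. Otherwise $i\ne0$, and we claim that
\begin{equation}\label{e:deadline}
\sum_a\omega_a\le(1+2\eta)\psi_i(t).
\end{equation}
Let $k$ be the largest current value for which the type $a^*=(i,[k])$ has $\omega_{a^*}>0$. If $n_k\le\psi_i(t)$, then
\[
\sum_a\omega_a\le\ell_0+\cdots+\ell_k\le n_{k+1}\le(1+2\eta)\psi_i(t).
\]
Suppose instead that $n_k>\psi_i(t)$. Since $\phi_i(x)-x$ is non-decreasing,
\[
D_{i,k}\ge\phi_i(n_k)-n_k\ge t-\psi_i(t).
\]
By \eqref{e:order} and \eqref{e:current}, the other intervals $J_a$ with $\omega_a>0$ lie to the left of $J_{a^*}$. They are disjoint, so
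\[
\sum_a\omega_a\le\min J_{a^*}+(t-\min J_{a^*}-D_{i,k})\le\psi_i(t).
\]
This proves \eqref{e:deadline}. By \eqref{e:psi} it follows that $m^2\sum_a\omega_a\le g_i(t)+3m^2\eta t$. Since $5m^2+6m+1<13m^2$, (ii) follows from \eqref{e:total}.
\end{proof}

\section{Constructions with self-affine sets}

We first show that the bound in Proposition~\ref{p:cover} is nearly attained for each colour, by one measure at all scales simultaneously. We then choose the functions $g_i$ to produce given intermediate dimensions.

\subsection{Constructing measures}
We keep the notation of \S\ref{ss:IFS}.

\begin{proposition}\label{p:measure}
For each $i\in\{1,\ldots,p\}$ there is a Borel probability measure $\mu_i$ on $X$ such that, for all sufficiently large real $t$ and all Borel sets $U$ with $\diam U\le L^{-t}$,
\[
\mu_i(U)\le L^{-(3mt+g_i(t)-37m^3\eta t)}.
\]
\end{proposition}

\begin{proof}
We omit $i$ from the notation for $g$, $\psi$, $\phi$, $D$ and $e$.

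\step{Part 1. Construction of the measure.}
Call $\{n_k+1,\ldots,n_{k+1}\}$ the $k$th \emph{block}. Give its indices the type $(i,[k])$, and choose all of their digits independently and uniformly. Give the indices $n\le n_0$ the type $(i,[0])$ and zero digits. Let $\mu_i$ be the law of the coded point.

Let $a=(i,[k])$. The types of the blocks $k-Q,\ldots,k$ do not suppress $a$. Hence $K_a(n)$ has a constant value $\kappa_k$ on the $k$th block, with $\kappa_k=0$ if $k\le Q$ and $\kappa_k\le n_{k-Q}$ otherwise. By \eqref{e:params},
\begin{equation}\label{e:lag}
R_j\kappa_k\le\eta n_k\qquad(1\le j\le2m).
\end{equation}
For $k\ge0$ and $(j,r)\in E$, put
\[
B_{k,j,r}=\sum_{n=n_k+1}^{n_{k+1}}\xi_{n,j,r}L^{n_{k+1}-n},\qquad q_{k,j}=n_{k+1}+R_j\kappa_k.
\]
The $B_{k,j,r}$ are independent, and $B_{k,j,r}$ is uniform on $\{0,\ldots,L^{\ell_k}-1\}$. The contribution of the $k$th block to $x^{(a,j)}$ is $L^{-q_{k,j}}\sum_rB_{k,j,r}\tau_{a,r}$.

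Call the triple $(k,j,r)$ \emph{visible} if $q_{k,j}+e_{k,r}\le t-1$.

\step{Part 2. Reading the visible digits.}
Suppose that two distinct arrays $(B_{k,j,r})$ agree at all triples which are not visible. We claim that the corresponding points are more than $L^{-t}$ apart.

Choose $j$ for which the arrays differ. For this $j$, take the least $k$ at which they differ, and then the largest $r$. Write $\Delta_{r'}$ for the difference of the entries at $(k,j,r')$, and put $a=(i,[k])$ and $\rho=q_{k,j}+e_{k,r}$. The triple $(k,j,r)$ is visible, so $\rho\le t-1$. The $(a,j)$ coordinates of the two points differ by $Y+Y'$, where
\[
Y=L^{-q_{k,j}}\Bigl(\Delta_0+\sum_{r'=1}^r\Delta_{r'}\sum_{k'\le k,\ [k']=[k]}L^{-e_{k',r'}}\Bigr),
\]
and $Y'$ accounts for the remaining terms of the $\tau_{a,r'}$ and for the later blocks of type $a$.

The number $L^\rho Y$ is an integer. By \eqref{e:offsets}, the terms involving $\Delta_{r'}$ with $r'<r$ contribute multiples of $L^{\ell_k}$ to it. The terms involving $\Delta_r$ contribute $\Delta_r$ times an integer congruent to $1$ modulo $L$. That integer is invertible modulo $L^{\ell_k}$, and $0<|\Delta_r|<L^{\ell_k}$. Hence $L^\rho Y\ne0$, and so $|Y|\ge L^{-\rho}$.

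For $Y'$, we use $|\Delta_{r'}|L^{-q_{k,j}}\le1$ together with \eqref{e:offsets} and \eqref{e:tail} to get
\[
|Y'|\le2(m+1)L^{-\eta n_{k+A}}+(m+2)L^{-n_{k+A}}\le3(m+2)L^{-\eta n_{k+A}}.
\]
By \eqref{e:blocks}, \eqref{e:offsets}, \eqref{e:lag} and \eqref{e:params},
\[
\rho+1\le(1+4\eta)n_k+n_k/\eta\le2n_k/\eta\le\eta n_{k+A}.
\]
Since $L\ge6(m+2)$, this gives $|Y'|\le L^{-\rho}/2$. Thus $|Y+Y'|\ge L^{-\rho}/2>L^{-t}$, as claimed.

Now condition on the entries which are not visible. By the claim, at most one choice of the visible entries gives a point of $U$. Therefore $\mu_i(U)\le L^{-V}$, where $V$ is the sum of $\ell_k$ over all visible triples $(k,j,r)$.

\step{Part 3. Counting the visible digits.}
There are $3m$ pairs $(j,r)\in E$ with $r\le1$. For these, \eqref{e:blocks} and \eqref{e:lag} give
\[
q_{k,j}+e_{k,r}+1\le(1+6\eta)n_k.
\]
For the other $m^2$ pairs they give
\[
q_{k,j}+e_{k,r}+1\le\phi(n_k)+(2m+7)\eta n_k\le(1+9m\eta)\phi(n_k).
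\]
Put $t'=t/(1+9m\eta)$. Triples of the first kind are visible whenever $n_k\le t'$, and triples of the second kind whenever $n_k\le\psi(t')$. Moreover $\sum_{k:\,n_k\le x}\ell_k\ge x-n_0$ for all $x\ge0$. Using \eqref{e:psi} and the Lipschitz bound for $g$, we conclude that
\begin{align*}
V&\ge3m(t'-n_0)+m^2(\psi(t')-n_0)\\
&\ge3mt+g(t)-(m^2+3m)(9m\eta t+n_0).
\end{align*}
The result follows, since $9m(m^2+3m)\le36m^3$.
\end{proof}

\subsection{Prescribing the cost of covers}\label{ss:C}

\begin{proof}[Proof of Theorem~\ref{t:C}]
Let $X$ be as in \S\ref{ss:IFS}. Passing from base $e$ to base $L$ rescales the ranges and the functions $g_i$ together, and does not change \eqref{e:sigma}. We may therefore work with a range $I$ for which the permitted diameters are $L^{-t}$, $t\in I$, and also $0$ if $I$ is unbounded. Assume that $u=\min I$ is large, and write $\sigma=\sigma(I)$.

For the lower bound, choose $i$ attaining the maximum in \eqref{e:sigma}. By Proposition~\ref{p:measure}, every Borel set $U$ of permitted diameter satisfies $\mu_i(U)\le(\diam U)^{3m+\sigma-\epsilon}$. Taking the closures of the sets in a cover of $X$ and summing, we see that its cost is at least $1$.

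For the upper bound, let $Z=\{\lceil t\rceil:t\in I\}$, which is an interval of integers. For $n\in Z$, call $w\in\cA^n$ \emph{good} if $g_{i(w)}(n)\le(\sigma+\eta)n$. We claim that every infinite sequence of types has a good prefix.

This is clear if a prefix with length in $Z$ has $i(w)=0$. Otherwise, by Proposition~\ref{p:cover}(i), all of these prefixes have the same value $i(w)=i$. Choose $t\in I$ with $g_i(t)\le(\sigma+\eta/2)t$. Then $g_i(\lceil t\rceil)\le g_i(t)+m^2\le(\sigma+\eta)\lceil t\rceil$ if $u$ is large, which proves the claim.

Hence the sets $X_w$ with $w$ good cover $X$. There are at most $L^{\eta n}$ good words of length $n$. By Proposition~\ref{p:cover}(ii), each of the corresponding sets is covered by at most $L^{(3m+\sigma+\eta+13m^2\eta)n}$ sets of diameter at most $L^{-n}$. Enlarge these to have a permitted diameter in $[L^{-n},L^{1-n}]$. With $s=3m+\sigma+\epsilon$, the cost of the resulting cover is at most
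\[
L^s\sum_{n\in Z}L^{(2\eta+13m^2\eta-\epsilon)n}\le L^{3m+m^2+1}\sum_{n\ge u}L^{-\eta n}.
\]
This is at most $1$ once $u$ exceeds a constant independent of $I$.
\end{proof}

\begin{corollary}\label{c:covering}
Let $F\subset\R^d$ be non-empty and bounded, let $m=\lceil\sqrt d\rceil$, and let $\epsilon\in(0,1)$. There is a diagonal, strongly separated self-affine set $X$ such that, for all sufficiently small $\delta$,
\[
\delta^{-3m+\epsilon}N_\delta(F)\le N_\delta(X)\le\delta^{-3m-\epsilon}N_\delta(F).
\]
\end{corollary}
\begin{proof}
Let $M_n$ count the half-open dyadic cubes of side $2^{-n}$ which meet $F$. Put $g(n\log2)=\log(M_n/M_0)$ and interpolate linearly. Then $g\in\cG(d)$ and $g(t)=\log N_{e^{-t}}(F)+O(1)$. Apply Theorem~\ref{t:C} with the single function $g$, with $\epsilon/2$ in place of $\epsilon$, and with ranges consisting of one point.
\end{proof}

\subsection{Prescribing the intermediate dimensions}\label{ss:AB}
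It remains to approximate an admissible pair using finitely many functions. The construction is a variant of the use of mountains and their shifted copies in \cite[\S3.2 and \S3.3]{BR}.

\begin{lemma}\label{l:family}
Let $(\lh,\uh)$ be $d$-admissible and let $\epsilon>0$. There are $g_1,\ldots,g_p\in\cG(d)$ such that, for all $\theta\in[0,1]$,
\[
\Bigl|\liminf_{u\to\infty}\sigma(I_\theta(u))-\lh(\theta)\Bigr|\le\epsilon
\quad\text{and}\quad
\Bigl|\limsup_{u\to\infty}\sigma(I_\theta(u))-\uh(\theta)\Bigr|\le\epsilon.
\]
\end{lemma}

\begin{proof}
Fix $0<\beta<\min\{\epsilon,d\}/2$, and replace each $h\in\{\lh,\uh\}$ by $(1-2\beta/d)h+\beta$. This changes $h$ by at most $\beta$, and it preserves \eqref{e:BR} because $y\mapsto y(d-y)$ is concave and non-negative on $[0,d]$. So we may assume that both functions take values in $[\beta,d-\beta]$, provided that we prove the lemma with $\epsilon/2$ in place of $\epsilon$. For $h\in\{\lh,\uh\}$,
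\begin{equation}\label{e:integrated}
\theta\mapsto\frac{h(\theta)}{\theta(d-h(\theta))}\quad\text{is non-increasing on }(0,1].
\end{equation}
Indeed, its logarithm is continuous and, by \eqref{e:BR}, has non-positive upper right Dini derivative.

\step{Part 1. Plateaus.}
For $s\in[\beta,d-\beta]$ and $0<x\le y$, define the \emph{plateau} of height $s$ over $[x,y]$ by
\[
P(t)=\bigl(\min\{sx-d(x-t),\ st,\ sy\}\bigr)^+.
\]
Then $P\in\cG(d)$ and $P(t)=st$ on $[x,y]$. If $t>0$ and $P(t)\ge\beta t$, then $t\in[\beta x/d,dy/\beta]$. We say that $P$ is \emph{below} $h\in\{\lh,\uh\}$ if $s\le h(x/y)$.

Suppose that $P$ is below $h$, and that $P(t)\ge\lambda t$ on $[u,u/\theta]$ for some $\lambda>0$ and $\theta\in(0,1]$. We claim that $\lambda\le h(\theta)$. Certainly $\lambda\le s$, which suffices if $\theta\ge x/y$. Suppose that $\theta<x/y$. The two endpoints of the interval give $(d-\lambda)u\ge(d-s)x$ and $sy\ge\lambda u/\theta$. Therefore, by \eqref{e:integrated},
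\[
\frac{\lambda}{\theta(d-\lambda)}\le\frac{s}{(x/y)(d-s)}\le\frac{h(\theta)}{\theta(d-h(\theta))},
\]
and the claim follows.

Put $\Lambda=2d^2/\beta^2$. Call a sequence of plateaus $P_n$ over intervals $[x_n,y_n]$ \emph{sparse} if $x_{n+1}\ge\Lambda y_n$ for all $n$. For such a sequence the closed intervals $[\beta x_n/d,dy_n/\beta]$ are disjoint and tend to infinity. The function $g=\max_nP_n$ belongs to $\cG(d)$ and has the following properties.
\begin{enumerate}[label=(\alph*)]
\item There are arbitrarily large $t$ with $g(t)<\beta t$.
\item If every $P_n$ is below $h$, then $\inf_{t\in I_\theta(u)}g(t)/t\le h(\theta)$ for all $u>0$ and $\theta\in(0,1]$.
\end{enumerate}
For (a), take $t$ between consecutive intervals. For (b), let $\lambda$ be the infimum. We may assume that $\lambda\ge\beta$, since $h\ge\beta$. Then $I_\theta(u)$ lies in just one of the intervals, $g$ agrees on $I_\theta(u)$ with the corresponding $P_n$, and the claim above applies.

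\step{Part 2. Construction of the family.}
Let $g_1(t)=\lh(0)t$. Let $g_2$ come from a sparse sequence in which $P_n$ has height $\uh(x_n/y_n)$, and $x_n/y_n$ takes each rational value in $(0,1]$ infinitely often. These plateaus are below $\uh$. The remaining functions come from sparse sequences of plateaus below $\lh$, and are of two kinds.

First, let $z_n=\Lambda^nn!$, and take the plateaus of height $\lh(0+)=\lim_{\theta\downarrow0}\lh(\theta)$ over $[z_n,z_{n+2}]$. Dividing them according to $n$ modulo $3$ gives three sparse sequences. For each $\theta>0$ and all large $u$, the range $I_\theta(u)$ lies in some $[z_n,z_{n+2}]$.

Second, choose $0<\theta_0<\theta_1<\cdots<\theta_N=1$ with
\[
\lh(\theta_1)\le\lh(0+)+\epsilon/2,\qquad\lh(\theta_{j+1})\le\lh(\theta_{j-1})+\epsilon/2\quad(1\le j<N).
\]
For each $1\le j<N$, put $\gamma_j=\theta_j/\theta_{j-1}$, and take the plateaus of height $\lh(\theta_{j-1})$ over $[\gamma_j^n,\gamma_j^n/\theta_{j-1}]$ for $n\ge0$. Dividing them according to $n$ modulo a large integer gives finitely many sparse sequences. If $\theta\ge\theta_j$ and $\gamma_j^n\le u\le\gamma_j^{n+1}$, then $I_\theta(u)$ lies in the $n$th of these intervals.

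\step{Part 3. Verification.}
Let $\theta\in(0,1]$. By (b), $\sigma(I_\theta(u))\le\uh(\theta)$ for all $u$. The function $g_2$ shows that $\limsup_u\sigma(I_\theta(u))\ge\uh(\theta')$ for every rational $\theta'\in(0,\theta]$. By continuity, the upper limit equals $\uh(\theta)$.

By (a), there are arbitrarily large $u$ with $g_2(u)<\beta u$. For these $u$, applying (b) to the other sparse sequences gives $\sigma(I_\theta(u))\le\lh(\theta)$. In the other direction, $\sigma(I_\theta(u))\ge\lh(\theta)-\epsilon/2$ for all large $u$. This follows from the plateaus of the first kind if $\theta\le\theta_1$, and from those of the second kind if $\theta_j\le\theta\le\theta_{j+1}$ with $j\ge1$.

Finally, (a) and the definition of $g_1$ give $\sigma(I_0(u))=\lh(0)=\uh(0)$ for all $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
We may assume that $\epsilon<1$. Apply Lemma~\ref{l:family} and then Theorem~\ref{t:C}, both with $\epsilon/2$ in place of $\epsilon$; note that $\cG(d)\subset\cG(m^2)$. For $\gamma>0$ we have $\cC^{s+\gamma}_{I_\theta(u)}(X)\le e^{-\gamma u}\cC^s_{I_\theta(u)}(X)$. Hence $\udim_\theta X$ is within $\epsilon/2$ of $3m+\limsup_u\sigma(I_\theta(u))$, and $\ldim_\theta X$ is within $\epsilon/2$ of $3m+\liminf_u\sigma(I_\theta(u))$, for every $\theta\in[0,1]$.
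\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
Assume (i). Each function $\udim_\theta X_n$ belongs to $\cH(d_n)$ for some $d_n$. It is therefore non-decreasing, and by \eqref{e:BR} its quotient by $\theta$ is non-increasing on $(0,1]$. Both properties pass to the limit $H=h+b$. Thus
\[
0\le H(\theta')-H(\theta)\le H(1)\,\frac{\theta'-\theta}{\theta}\qquad(0<\theta\le\theta'\le1),
\]
which gives (ii).

Assume (ii), and choose $K\in\N$ which bounds both $h(1)-h(0)$ and $\theta D^+h(\theta)$. The function $H=h-h(0)+2K$ takes values in $[2K,3K]$, so $H(6K-H)/(6K)\ge K$. Hence $H\in\cH(6K)$. Now apply Theorem~\ref{t:B} to the pair $(H,H)$ with $\epsilon=1/n$.
\end{proof}

Consequences (i) and (ii) from the introduction are the case $d=1$ of Theorem~\ref{t:B}, with $\lh$ and $\uh$ constant on $(0,1]$. Consequence (iii) is the case $d=1$ of Corollary~\ref{c:covering}. Consequence (iv) holds because the additive constant grows more slowly than $d$.

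\begin{corollary}
For every non-empty bounded $F\subset\R^d$ there are diagonal, strongly separated self-affine sets $X_n$ such that, uniformly for $\theta\in[0,1]$,
\[
\tfrac1n\,\ldim_\theta X_n\to\ldim_\theta F\qquad\text{and}\qquad\tfrac1n\,\udim_\theta X_n\to\udim_\theta F.
\]
\end{corollary}
\begin{proof}
The pair $(n\,\ldim_\theta F,\ n\,\udim_\theta F)$ is $nd$-admissible. Theorem~\ref{t:B} with $\epsilon=1$ gives a set $X_n$ for which both errors are at most $(3\lceil\sqrt{nd}\rceil+1)/n$.
\end{proof}

\begin{remark}
We do not know whether the constant $3\lceil\sqrt d\rceil$ in Theorem~\ref{t:B} can be replaced by one independent of $d$. Nor do we know which admissible pairs can be attained, after adding a constant, with $\epsilon=0$.
\end{remark}

\end{document}
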